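\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\on}{\omega_{\sf n}}
\newcommand{\sw}{{\sf w}}
\newcommand{\sff}{{\sf f}}
\newcommand{\sH}{{\sf H}}
\newcommand{\sZ}{{\sf Z}}
\newcommand{\Hs}{{\sf H}_\sharp}
\newcommand{\Ws}{{\sf W}_\sharp}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
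\newcommand{\sP}{\mathscr P}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sT}{\mathscr T}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\title{Flow-Induced Oscillations of a Spring-Mounted Body:\\ A Short Proof of the Bifurcation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rigid body is held by an undamped spring in a uniform stream of a Navier--Stokes liquid that fills its three-dimensional exterior. Galdi proved that, under the usual spectral conditions, a locally unique, analytic, one-sided branch of time-periodic motions bifurcates from the equilibrium, whatever the natural frequency of the spring. We give a short proof of this theorem, with the same hypotheses and in the same function spaces. The spring is treated as a perturbation of finite rank, so that all nonzero harmonics are controlled by one energy estimate and resonance needs no discussion. The time average is controlled by Plancherel's theorem and the planar Ladyzhenskaya inequality. No result on the steady or time-periodic Oseen problem is quoted, and no abstract bifurcation theorem.
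\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

An elastically supported body placed in a steady current may begin to vibrate, although none of the data depends on time. This is a basic concern in the design of cables and bridges, and it has a large engineering literature \cite{Bl,WG}. In mathematical terms it is a Hopf bifurcation for the coupled system of body and liquid.

For flow in a bounded region, the theory of this bifurcation dates from the 1970s; see, e.g., \cite{JS,CR2}. It does not apply to flow past an obstacle, because $0$ then lies in the essential spectrum of the linearized operator. For a {\em fixed} obstacle the difficulty was addressed by Babenko and Sazonov (see \cite{Sa}), and later by Galdi \cite{G15,G16}, who sought the time average of the solution and its oscillatory part in two different spaces.

In \cite{G} Galdi extended the latter method to a body on an undamped spring. His main result, \cite[Theorem 11.1]{G}, gives existence, uniqueness and parity of the bifurcating branch, with {\em no} condition relating its frequency to that of the spring. Bonheure, Galdi and Gazzola \cite{BGG} followed the same strategy for an anisotropic spring, and added necessary conditions for bifurcation. These are the only proofs known to us.

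The proof in \cite{G} has four parts. The steady problem is treated with the $L^q$ theory and the asymptotics of exterior Oseen flow, a logarithmic cut-off, and a quoted isomorphism theorem. Next comes a resolvent analysis of the coupled system. The time-periodic operator is then studied separately, by means of auxiliary flows and a force matrix for each harmonic, a lifting of the boundary data, a quoted maximal regularity theorem, and compactness in space-time. The conclusion is drawn from an abstract bifurcation theorem.

The purpose of this article is to prove the same theorem in a simpler way. Three observations make this possible.
\begin{itemize}
\item[(i)] {\em The spring need not be inverted.} It contributes an operator of finite rank, which we put among the compact terms. What remains is a self-adjoint operator plus a skew-symmetric drift. One energy identity then gives both the Fredholm property and the high-frequency bound (Theorem \ref{t:res}).
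\item[(ii)] {\em The time-periodic operator needs no theory of its own.} By Parseval's identity, that bound and the spectral hypothesis already provide the required inverse (Theorem \ref{t:per}).
\item[(iii)] {\em The steady problem needs only $L^2$ methods.} The natural norm of the time average bounds its $L^2$ norm on every plane orthogonal to the stream. The critical $L^4$ estimate then follows from Ladyzhenskaya's inequality (Lemma \ref{l:X}).
\end{itemize}
Since the nonlinearity is quadratic, the implicit function theorem can then be applied directly. Apart from textbook functional analysis and inequalities, we quote only the density of solenoidal test functions and the $W^{2,2}$ regularity of the steady Stokes problem.

Several ingredients are borrowed. The splitting into average and oscillation, the function spaces, and the compactness of the convective terms come from \cite{G15,G16,G}. The space $X$, its embedding in $L^4$, and the invertibility of the Oseen operator on it go back to \cite{G07}; we include direct proofs. Reading the streamwise coordinate as a time is a familiar device in the study of wakes \cite{Wi}. The self-adjoint body--liquid operator is standard \cite{Si,TT}. Parseval's identity was used as in (ii) by Kawanago \cite{Ka}, whose theorem requires $0$ to be in the resolvent set and so does not apply here. The scaling and uniqueness arguments of the last section are those of Crandall and Rabinowitz \cite{CR1,CR2}.

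The article is organized as follows. Sections \ref{s:form} and \ref{s:spaces} contain the equations and the function spaces. The steady branch is constructed in Section \ref{s:steady}. Sections \ref{s:spec} and \ref{s:per} deal with the linearized oscillatory problem. In Section \ref{s:ref} we write the full problem as an operator equation, and in Section \ref{s:bif} we state and prove the bifurcation theorem.

\section{Formulation of the Problem}\label{s:form}

The body occupies a bounded domain $\Omega_0\subset\R^3$ of class $C^2$ and can only translate. The liquid occupies the domain $\Omega:=\R^3\setminus\overline{\Omega_0}$. In a frame attached to the body, the dimensionless equations are \cite[(1.2)]{G}
\begin{equation}\label{e:NS}
\begin{gathered}
\partial_tu-\lambda\,[\partial_1u+(\dot\chi-u)\cdot\nabla u]=\Delta u-\nabla p,\qquad \Div u=0\quad\text{in }\Omega,\\
u=\dot\chi+e_1\ \text{ on }\partial\Omega,\qquad u\to0\ \text{ as }|x|\to\infty,\\
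\ddot\chi+\on^2\chi+\varpi\int_{\partial\Omega}\mathbb T(u,p)\,n=0 .
\end{gathered}
\end{equation}
Here $\chi$ is the displacement of the body, $n$ is the outer unit normal of $\Omega$, and $\mathbb T(u,p):=2\mathbb D(u)-p\,\mathbb I$, with $\mathbb D(u)$ the symmetric gradient. The positive numbers $\lambda$, $\on$ and $\varpi$ are the Reynolds number, the natural frequency and the density ratio.

Every velocity field $a$ below is constant on $\partial\Omega$. We denote this constant by $\hat a$, extend $a$ by $\hat a$ to $\Omega_0$, and set
\[
B(a,b):=(a-\hat a)\cdot\nabla b,\qquad K_ab:=a\cdot\nabla b+(b-\hat b)\cdot\nabla a .
\]
The convective term in \eqref{e:NS} is then $\lambda B(u,u)$, and
\begin{equation}\label{e:BK}
B(a,b)+B(b,a)=-\partial_1b+K_ab\qquad\text{if }\hat a=e_1 .
\end{equation}

Fix $\lambda_0>0$ and a steady solution $(u_0,p_0,\chi_0)$ of \eqref{e:NS} for $\lambda=\lambda_0$, such that
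\begin{equation}\label{e:u0}
u_0\in L^4(\Omega),\qquad \nabla u_0\in W^{1,2}(\Omega).
\end{equation}
The steady solutions considered in \cite[Theorem 3.1]{G} satisfy \eqref{e:u0}, and we use nothing else about them. In Section \ref{s:steady} we continue this solution to a branch $(u_\mu,p_\mu,\chi_\mu)$, where from now on
\[
\lambda=\lambda_0+\mu .
\]
We look for periodic solutions $(u_\mu+a,\,p_\mu+q,\,\chi_\mu+\eta)$ of unknown frequency $\zeta>0$. In the variable $\tau=\zeta t$, the perturbation is $2\pi$-periodic and solves
\begin{equation}\label{e:pert}
\begin{gathered}
\zeta\,\partial_\tau a-\Delta a+\nabla q+\lambda\,[-\partial_1a+K_{u_\mu}a+B(a,a)]=0,\qquad \Div a=0\quad\text{in }\Omega,\\
\zeta\,\partial_\tau\hat a+\on^2\eta+\varpi\int_{\partial\Omega}\mathbb T(a,q)\,n=0,\qquad \zeta\,\partial_\tau\eta=\hat a .
\end{gathered}
\end{equation}
A bar denotes the average over a period, and we write
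\begin{equation}\label{e:split}
a=v+w,\quad v:=\bar a,\qquad\qquad \eta=\bar\eta+\xi .
\end{equation}
The last equation in \eqref{e:pert} gives $\hat v=0$. The average and the oscillatory part of \eqref{e:pert} are the systems (10.1) and (10.3) of \cite{G}.\footnote{All our signs are derived from \eqref{e:NS}. A few displayed formulas of \cite{G} differ from them by misprints.}

\section{Function Spaces and Preliminary Results}\label{s:spaces}

Unless otherwise indicated, the norms $\|\cdot\|_q$ of $L^q$ and $\|\cdot\|_{m,q}$ of $W^{m,q}$, and the $L^2$ product $(\cdot,\cdot)$, refer to $\Omega$. We write $p\in D^{1,2}(\Omega)$ if $\nabla p\in L^2(\Omega)$. We set $B_R:=\{|x|<R\}$, $\Omega_R:=\Omega\cap B_R$ and $\Omega^R:=\Omega\setminus\overline{B_R}$. Real spaces and operators are complexified when needed, without change of notation, and $^*$ denotes complex conjugation. We fix $\theta\in C_0^\infty(\R^3)$ equal to $1$ near $\overline{\Omega_0}$.

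Let $\cC$ be the space of solenoidal fields in $C_0^\infty(\R^3)$ that are constant near $\overline{\Omega_0}$, and let
\[
\cD:=\{v\in L^6(\R^3):\ \nabla v\in L^2(\R^3),\ \Div v=0,\ v\text{ is constant in }\Omega_0\},
\]
with norm $\|\nabla v\|_2$. By Sobolev's inequality, $\|v\|_6+|\hat v|\le C\|\nabla v\|_2$. The subspaces on which $\hat v=0$ are denoted by $\cC_0$ and $\cD_0$. We also put
\[
\cV:=\cD\cap L^2(\R^3),\qquad Z:=\cV\cap W^{2,2}(\Omega),
\]
with norms $\|\cdot\|_{1,2}$ and $\|\cdot\|_{2,2}$. We shall use two classical facts.
\begin{itemize}
\item[(D)] {\em Density} \cite[Sections III.4, III.5]{Gb}. $\cC_0$ is dense in $\cD_0$, and $\cC$ is dense in $\cV$.
\item[(S)] {\em Stokes regularity} \cite[Theorems IV.5.1, V.5.3, Lemma V.4.3]{Gb}. Let $v\in\cD$ and $f\in L^2(\Omega)$ satisfy $(\nabla v,\nabla\varphi)=(f,\varphi)$ for all $\varphi\in\cC_0$. Then $-\Delta v+\nabla p=f$ in $\Omega$ for some $p\in D^{1,2}(\Omega)$, and
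\[
\|D^2v\|_2+\|\nabla p\|_2\le C\,(\|f\|_2+\|\nabla v\|_2).
\]
\end{itemize}
In both statements a nonzero value $c$ on the body is removed by subtracting $\frac12\curl(\theta\,c\times x)$, which belongs to $\cC$ and equals $c$ in $\Omega_0$.

\medskip
{\em Spaces for the average.} For a linear form $f$ on $\cC_0$, let $|f|_{-1}$ and $|f|_0$ be the suprema of $|f(\varphi)|/\|\nabla\varphi\|_2$ and $|f(\varphi)|/\|\varphi\|_2$. Let $Y$ be the Banach space of forms with $\|f\|_Y:=|f|_{-1}+|f|_0<\infty$. A field $f$ is identified with the form $(f,\cdot)$, so that gradients are zero in $Y$. By the Riesz theorem, each element of $Y$ is represented by a field in $L^2(\Omega)$. For tensor fields $G$, an integration by parts gives
\begin{equation}\label{e:div}
\|\Div G\|_Y\le C\,\|G\|_{1,2}.
\end{equation}
As in \cite{G}, we introduce the Banach spaces
\begin{align*}
X&:=\{v\in\cD_0:\ |\partial_1v|_{-1}<\infty\}, & \|v\|_X&:=\|\nabla v\|_2+|\partial_1v|_{-1},\\
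X^2&:=\{v\in X:\ D^2v\in L^2(\Omega)\}, & \|v\|_{X^2}&:=\|v\|_X+\|D^2v\|_2 .
\end{align*}

{\em Spaces for the oscillation.} On the pairs $[f,c]\in L^2(\Omega)\times\R^3$ we use the scalar product
\[
\langle[f,c],[f',c']\rangle:=(f,f')+\varpi^{-1}c\cdot c',
\]
with norm $\|\cdot\|$. A velocity field $w$ is identified with the pair $[w,\hat w]$. Let $\cH$ be the closure of $\cC$ in this space, and $\sP$ the orthogonal projection onto $\cH$. The pairs $\sw=(w,\xi)$ of velocity and displacement will belong to
\[
\sH:=\cH\times\R^3,\qquad \sZ:=Z\times\R^3 .
\]
Let $\Hs$ be the space of real $2\pi$-periodic functions in $L^2(0,2\pi;\sH)$ with zero average, and let
\[
\Ws:=\{\sw\in\Hs:\ \sw\in L^2(0,2\pi;\sZ),\ \partial_\tau\sw\in\Hs\}.
\]
This is the space ${\sf W}^2_\sharp\times W^1_\sharp$ of \cite{G}. We expand $\sw=\sum_{k\ne0}\sw_k\ee^{-\ii k\tau}$, with $\sw_{-k}=\sw_k^*$. By Parseval's identity we may take as norms
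\begin{equation}\label{e:pars}
\|\sw\|_{\Hs}^2=\sum_{k\ge1}\|\sw_k\|_{\sH}^2,\qquad
\|\sw\|_{\Ws}^2=\sum_{k\ge1}\big(k^2\|\sw_k\|_{\sH}^2+\|\sw_k\|_{\sZ}^2\big).
\end{equation}

{\em Products.} All products will be estimated in the single space
\[
E:=\{a\in\cD:\ \|a\|_E:=\|a\|_4+\|\nabla a\|_{1,2}<\infty\}.
\]
It contains $u_0$, and we have the continuous embeddings $Z\subset E\subset W^{1,4}(\Omega)\subset L^\infty(\Omega)$. Our convention is that $\Div(a\otimes b)=a\cdot\nabla b$ for solenoidal $a$.

\begin{lemma}\label{l:prod}
For $a,b\in E$ and $w\in Z$,
\begin{equation}\label{e:prod}
\|a\otimes b\|_{1,2}\le C\|a\|_E\|b\|_E,\qquad \|K_aw\|_2\le C\|a\|_E\|w\|_{1,2}.
\end{equation}
Moreover, $K_a$ is compact from $E$ to $L^2(\Omega)$ and from $E\cap\cD_0$ to $Y$, with norm at most $C\|a\|_E$.
\end{lemma}

\begin{proof}
By H\"older's inequality, for all large $R$,
\begin{gather*}
\|a\otimes b\|_{1,2}\le C\|a\|_{1,4}\|b\|_{1,4,\Omega_R}+C\|a\|_{1,4,\Omega^R}\|b\|_{1,4},\\
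\|K_aw\|_2\le\|a\|_\infty\|\nabla w\|_2+\|w\|_4\|\nabla a\|_4+|\hat w|\,\|\nabla a\|_2 .
\end{gather*}
This proves \eqref{e:prod}. The restriction $E\to W^{1,4}(\Omega_R)$ is compact by Rellich's theorem, and $\|a\|_{1,4,\Omega^R}\to0$ as $R\to\infty$. Hence $b\mapsto a\otimes b$ is compact from $E$ to $W^{1,2}(\Omega)$. Now
\[
K_ab=\Div(a\otimes b+b\otimes a)-\hat b\cdot\nabla a,
\]
where the last term has finite rank in $b$ and vanishes if $b\in\cD_0$. In view of \eqref{e:div}, the lemma follows.
\end{proof}

\section{The Analytic Branch of Steady States}\label{s:steady}

We begin with the two properties of $X$ on which the steady theory rests.

\begin{lemma}\label{l:X}
Let $v\in X$.
\begin{itemize}
\item[{\rm(a)}] $\|v\|_4\le C\|v\|_X$. In particular, $X^2$ is continuously embedded in $E$.
\item[{\rm(b)}] If $\varphi_j\in\cC_0$ and $\varphi_j\to v$ in $\cD_0$, then $(\partial_1v,\varphi_j)\to0$.
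\end{itemize}
\end{lemma}

\begin{proof}
In this proof all norms and products refer to $\R^3$. Let $\cF$ be the unitary Fourier transform, with variable $y=(y_1,y')$. Since $v\in\cD_0$, $\cF v$ is a function and $|y|\cF v\in L^2$. Let $\Pi_\delta$ be the Fourier cut-off to $\delta<|y|<1/\delta$. We first show that
\begin{equation}\label{e:m}
\|m\,\cF v\|_2\le C\|v\|_X,\qquad\text{where}\quad m^2:=|y|^2+y_1^2/|y|^2 .
\end{equation}
Put $g:=\partial_1v$, a solenoidal field in $L^2$. Given $\psi\in C_0^\infty(\R^3)$, let $c$ be its mean over a fixed ball containing the support of $\theta$, and set $\phi:=\curl(\theta(\psi-c))$. The inequalities of Poincar\'e and Sobolev give
\[
\|\phi\|_{1,2}\le C(\|\nabla\psi\|_6+\|D^2\psi\|_2)\le C\|D^2\psi\|_2 .
\]
Since $\curl\psi-\phi\in\cC_0$, we obtain
\[
|(g,\curl\psi)|\le|g|_{-1}\|\nabla(\curl\psi-\phi)\|_2+\|g\|_2\|\phi\|_2\le C\|v\|_X\|D^2\psi\|_2 .
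\]
By density, the resulting bound holds for all $\psi\in W^{2,2}(\R^3)$. Take $\psi=\Delta^{-2}\curl\Pi_\delta g$. As $\Div g=0$, both $(g,\curl\psi)$ and $\|D^2\psi\|_2^2$ are equal to $\||y|^{-1}\cF\Pi_\delta g\|_2^2$. Letting $\delta\to0$, we get $\||y|^{-1}\cF g\|_2\le C\|v\|_X$, and \eqref{e:m} follows.

(a) For $r:=|y'|>0$ we have
\[
m^{-2}=\frac{y_1^2+r^2}{|y|^4+y_1^2}\le\frac1{y_1^2+1}+\frac{r^2}{r^4+y_1^2},
\qquad\text{so that}\qquad\int_\R m^{-2}\,dy_1\le2\pi .
\]
The field $v_\delta:=\Pi_\delta v$ is smooth, with all derivatives in $L^2$. Plancherel's theorem in $y'$ and the Schwarz inequality in $y_1$ give, for every $x_1$,
\[
\|v_\delta(x_1,\cdot)\|_{L^2(\R^2)}^2\le\frac1{2\pi}\int_{\R^2}\Big(\int_\R|\cF v|\,dy_1\Big)^2dy'\le\|m\,\cF v\|_2^2 .
\]
We apply Ladyzhenskaya's inequality, $\|h\|_{L^4(\R^2)}^4\le C\|h\|_{L^2(\R^2)}^2\|\nabla h\|_{L^2(\R^2)}^2$, to $h=v_\delta(x_1,\cdot)$ and integrate in $x_1$. This yields
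\[
\|v_\delta\|_4^4\le C\|m\,\cF v\|_2^2\,\|\nabla v\|_2^2\le C\|v\|_X^4 .
\]
Since $v_\delta\to v$ in $L^6$, Fatou's lemma proves (a).

(b) By \eqref{e:m}, $y_1|y|^{-1}\cF v\in L^2$, while $|y|\cF\varphi_j\to|y|\cF v$ in $L^2$. Therefore
\[
(\partial_1v,\varphi_j)=\ii\int y_1\,\cF v\cdot(\cF\varphi_j)^*\,dy\ \longrightarrow\ \ii\int y_1|\cF v|^2\,dy .
\]
The left-hand side is real and the limit is purely imaginary, so the limit is $0$.
\end{proof}

\begin{lemma}\label{l:oseen}
The operator $-\Delta-\lambda_0\partial_1$ is an isomorphism of $X^2$ onto $Y$.
\end{lemma}

\begin{proof}
It is bounded, by \eqref{e:div} and the definition of $X^2$. The equation $-\Delta v-\lambda_0\partial_1v=f$ means
\begin{equation}\label{e:weak}
(\nabla v,\nabla\varphi)-\lambda_0(\partial_1v,\varphi)=f(\varphi)\qquad\text{for all }\varphi\in\cC_0 .
\end{equation}
If $f=0$, we let $\varphi\to v$ in $\cD_0$ and obtain $\nabla v=0$ from Lemma \ref{l:X}(b). Thus the operator is injective.

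Let $f\in Y$. Consider the closure in $\cD_0$ of the fields of $\cC_0$ supported in $B_R$. On this space the form on the left of \eqref{e:weak} is bounded, and equals $\|\nabla v\|_2^2$ for $\varphi=v$. The Lax--Milgram theorem gives a solution $v_R$ there, with $\|\nabla v_R\|_2\le|f|_{-1}$. A weak limit $v\in\cD_0$, as $R\to\infty$, satisfies \eqref{e:weak}. This equation shows that $|\partial_1v|_{-1}<\infty$. Finally, (S) with right-hand side $f+\lambda_0\partial_1v\in L^2(\Omega)$ gives $v\in X^2$.
\end{proof}

The linearization of the steady problem at $u_0$ is
\[
\sL_1:=-\Delta-\lambda_0\partial_1+\lambda_0K_{u_0}:\ X^2\to Y .
\]
Our first assumption is the following.
\begin{itemize}
\item[(H1)] If $v\in X^2$ and $\sL_1v=0$, then $v=0$.
\end{itemize}
This is (H1$'$) of \cite{G}. There the displacement is kept as an unknown, but it is determined by $v$ through the balance of forces.

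\begin{theorem}\label{t:steady}
Under {\rm(H1)}, $\sL_1$ is an isomorphism. For small $|\mu|$, problem \eqref{e:NS} has a branch of steady solutions $(u_\mu,p_\mu,\chi_\mu)$ through $(u_0,p_0,\chi_0)$, such that $\mu\mapsto u_\mu-u_0\in X^2$ is analytic. The branch is locally unique in $u_0+X^2$.
\end{theorem}

\begin{proof}
By Lemmas \ref{l:prod}, \ref{l:X}(a) and \ref{l:oseen}, $\sL_1$ is a compact perturbation of an isomorphism. Being injective, it is an isomorphism.

The equation for $u_0$ says that $\lambda_0B(u_0,u_0)=\Delta u_0$ up to a gradient, and $\Delta u_0\in Y$ by \eqref{e:div}. By \eqref{e:BK}, the steady equation for $u_0+v$ is therefore
\[
\frac\mu{\lambda_0}\Delta u_0-\Delta v+(\lambda_0+\mu)\big(-\partial_1v+K_{u_0}v+\Div(v\otimes v)\big)=0\quad\text{in }Y .
\]
The left-hand side is a continuous polynomial map $X^2\times\R\to Y$. It vanishes at the origin, where its derivative in $v$ is $\sL_1$. The analytic implicit function theorem gives $u_\mu$. The pressure comes from (S), and $\chi_\mu:=-\varpi\on^{-2}\int_{\partial\Omega}\mathbb T(u_\mu,p_\mu)\,n$.
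\end{proof}

\section{The Linearized Operator on the Imaginary Axis}\label{s:spec}

The form $(\nabla w,\nabla\varphi)$, with domain $\cV$, is closed, symmetric and densely defined in $\cH$. Let $A$ be the associated self-adjoint operator, so that $\langle Aw,\varphi\rangle=(\nabla w,\nabla\varphi)$ for all $\varphi\in\cV$.

\begin{lemma}\label{l:A}
The domain of $A$ is $Z$, and its graph norm is equivalent to $\|\cdot\|_{2,2}$. For $w\in Z$, we have $Aw=\sP[f,c]$ if and only if there is $p\in D^{1,2}(\Omega)$ such that
\begin{equation}\label{e:A}
-\Delta w+\nabla p=f\ \text{ in }\Omega,\qquad \varpi\int_{\partial\Omega}\mathbb T(w,p)\,n=c .
\end{equation}
\end{lemma}

\begin{proof}
For $w\in Z$, $p\in D^{1,2}(\Omega)$ and $\varphi\in\cC$, integration by parts gives
\begin{equation}\label{e:green}
(\nabla w,\nabla\varphi)=2(\mathbb D(w),\mathbb D(\varphi))=(-\Delta w+\nabla p,\varphi)+\hat\varphi\cdot\int_{\partial\Omega}\mathbb T(w,p)\,n .
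\end{equation}
By (D), this extends to $\varphi\in\cV$. Hence \eqref{e:A} implies $Aw=\sP[f,c]$. Taking $p=0$, we see that $Z$ lies in the domain of $A$ and that $\|Aw\|\le C\|w\|_{2,2}$.

Conversely, let $w$ be in the domain of $A$, with $Aw=\sP[f,c]$. Testing with $\cC_0$ and using (S), we obtain $w\in Z$ and the first equation in \eqref{e:A}. The second follows from \eqref{e:green}, since $\hat\varphi$ is arbitrary. For $[f,c]=Aw$, the estimate in (S) and $\|\nabla w\|_2^2=\langle Aw,w\rangle$ give $\|w\|_{2,2}\le C(\|Aw\|+\|w\|)$.
\end{proof}

The linearization of the oscillatory problem is the operator $\sL_2(\mu):\sZ\to\sH$ given by
\begin{equation}\label{e:L2}
\sL_2(\mu)(w,\xi):=\Big(Aw+\sP\big[\lambda(-\partial_1w+K_{u_\mu}w),\ \on^2\xi\big],\ -\hat w\Big).
\end{equation}
Under (H1) it is analytic in $\mu$, by Lemma \ref{l:prod} and Theorem \ref{t:steady}. We write $\sL_2:=\sL_2(0)$, which is the operator so named in \cite{G}, and $\sL_2'$ for the derivative at $\mu=0$.

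\begin{theorem}\label{t:res}
For every real $s\ne0$, the operator $\sL_2-\ii s:\sZ\to\sH$ is Fredholm of index $0$. For all large $|s|$ it is bijective and, with $C$ independent of $s$,
\begin{equation}\label{e:res}
|s|\,\|\sw\|_{\sH}+\|\sw\|_{\sZ}\le C\,\|(\sL_2-\ii s)\sw\|_{\sH}.
\end{equation}
\end{theorem}

\begin{proof}
Write $\sL_2=\sT+\sK$, where
\[
\sT\sw:=\big(Aw-\lambda_0\sP[\partial_1w,0],\ 0\big),\qquad
\sK\sw:=\big(\sP[\lambda_0K_{u_0}w,\ \on^2\xi],\ -\hat w\big).
\]
The terms $\on^2\xi$ and $\hat w$ have finite rank. So, by Lemma \ref{l:prod}, $\sK:\sZ\to\sH$ is compact and
\begin{equation}\label{e:K}
\|\sK\sw\|_{\sH}\le C\,(\|\sw\|_{\sH}+\|\nabla w\|_2).
\end{equation}

Let $w\in Z$, $0\le\kappa\le\lambda_0$, and $f:=Aw-\kappa\sP[\partial_1w,0]-\ii sw$. Then
\[
\langle f,w\rangle=\|\nabla w\|_2^2-\kappa(\partial_1w,w)-\ii s\|w\|^2 .
\]
The number $(\partial_1w,w)$ is purely imaginary, because the integral may be taken over $\R^3$. The real part of the identity thus gives $\|\nabla w\|_2^2\le\|f\|\,\|w\|$, and the imaginary part gives
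\[
|s|\,\|w\|\le\|f\|+\lambda_0\|\nabla w\|_2\le\|f\|+\frac{|s|}2\|w\|+\frac{\lambda_0^2}{2|s|}\|f\| .
\]
Hence $|s|\,\|w\|\le(2+\lambda_0^2/|s|)\|f\|$. This bounds $\nabla w$, and then the equation bounds $Aw$. By Lemma \ref{l:A}, for any $\delta>0$,
\begin{equation}\label{e:en}
|s|\,\|w\|+|s|^{1/2}\|\nabla w\|_2+\|w\|_{2,2}\le C_\delta\|f\|\qquad(|s|\ge\delta,\ \ 0\le\kappa\le\lambda_0).
\end{equation}
For $\kappa=0$ the map $w\mapsto f$ is a bijection of $Z$ onto $\cH$, since $A$ is self-adjoint. By \eqref{e:en} and the method of continuity, the same is true for $\kappa=\lambda_0$. On the variable $\xi$, the operator $\sT-\ii s$ is multiplication by $-\ii s$. Thus $\sT-\ii s$ is an isomorphism, and $\sL_2-\ii s$ is Fredholm of index $0$.

For $|s|\ge1$, \eqref{e:en} shows that \eqref{e:res} holds with $\sT$ in place of $\sL_2$. Together with \eqref{e:K}, it also shows that $\sK(\sT-\ii s)^{-1}$ has norm at most $C|s|^{-1/2}$ in $\sH$. For large $|s|$, the first factor in
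\[
\sL_2-\ii s=\big(I+\sK(\sT-\ii s)^{-1}\big)(\sT-\ii s)
\]
therefore has an inverse of norm at most $2$. This proves the remaining claims.
\end{proof}

Our second assumption is (H2$'$) of \cite{G}.
\begin{itemize}
\item[(H2)] For some $\zeta_0>0$, $\ii\zeta_0$ is an algebraically simple eigenvalue of $\sL_2$. That is, the null space of $\sL_2-\ii\zeta_0$ is spanned by one vector $\Psi$, and $\Psi$ is not in the range of $\sL_2-\ii\zeta_0$. Moreover, $\ii k\zeta_0$ is not an eigenvalue for any integer $k\ge2$.
\end{itemize}
By Theorem \ref{t:res}, the range of $\sL_2-\ii\zeta_0$ is then closed and of codimension one. So it is the kernel of a bounded complex-linear functional $\ell$ on $\sH$ with $\ell(\Psi)=1$, and
\begin{equation}\label{e:one}
\sL_2-\ii\zeta_0:\ \sZ\cap\ker\ell\to\ker\ell\quad\text{is an isomorphism.}
\end{equation}

Assume also (H1), and consider the equation $(\sL_2(\mu)-\nu)(\Psi+\sw)=0$ for $(\sw,\nu)\in(\sZ\cap\ker\ell)\times\C$. By \eqref{e:one}, the implicit function theorem applies at $(\sw,\nu,\mu)=(0,\ii\zeta_0,0)$. It gives an analytic eigenvalue $\nu(\mu)$ of $\sL_2(\mu)$ with $\nu(0)=\ii\zeta_0$. Differentiating the equation and applying $\ell$, we find
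\begin{equation}\label{e:nu}
\nu'(0)=\ell(\sL_2'\Psi).
\end{equation}
Our last assumption is the crossing condition.\footnote{In \cite{G} the eigenvalue is followed along $\sL_2+\mu S_{011}$, where $S_{011}$ is the coefficient of $\mu\sw$ on the right-hand side of the oscillatory equation, namely $-\sL_2'$. By the computation leading to \eqref{e:nu}, that eigenvalue has derivative $-\nu'(0)$. The two conditions are thus the same.}
\begin{itemize}
\item[(H3)] $\re\nu'(0)\ne0$.
\end{itemize}

\section{Inversion of the Time-Periodic Operator}\label{s:per}

Under (H2), define
\[
\sQ:=\zeta_0\partial_\tau+\sL_2:\ \Ws\to\Hs,\qquad \Phi:=\re[\Psi\ee^{-\ii\tau}],\qquad \Lambda\sw:=2\ell(\sw_1),
\]
where $\sw_1$ is the first Fourier coefficient of $\sw$. The map $\Lambda:\Hs\to\C$ is bounded and real-linear. Let $T_\sigma\sw:=\sw(\cdot+\sigma)$ be the phase shift. The first coefficient of $\Phi$ is $\Psi/2$, so the definitions and \eqref{e:nu} give
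\begin{equation}\label{e:Lam}
\sQ\Phi=0,\qquad\Lambda\Phi=1,\qquad\Lambda(\partial_\tau\Phi)=-\ii,\qquad\Lambda(\sL_2'\Phi)=\nu'(0),\qquad\Lambda T_\sigma=\ee^{-\ii\sigma}\Lambda .
\end{equation}

\begin{theorem}\label{t:per}
Under {\rm(H2)}, $\sQ$ is an isomorphism of $\Ws\cap\ker\Lambda$ onto $\Hs\cap\ker\Lambda$.
\end{theorem}

\begin{proof}
The equation $\sQ\sw=\sff$ is equivalent to
\[
(\sL_2-\ii k\zeta_0)\sw_k=\sff_k,\qquad k\ge1 .
\]
The conditions $\Lambda\sw=0$ and $\Lambda\sff=0$ mean that $\sw_1$ and $\sff_1$ lie in $\ker\ell$. The case $k=1$ is therefore \eqref{e:one}. For $k\ge2$, the operator $\sL_2-\ii k\zeta_0$ is injective by (H2), hence an isomorphism by Theorem \ref{t:res}. Estimate \eqref{e:res} covers all but finitely many $k$, so that
\[
k\,\|\sw_k\|_{\sH}+\|\sw_k\|_{\sZ}\le C\|\sff_k\|_{\sH}\qquad\text{for all }k\ge1,
\]
with one constant $C$. Squaring, summing and using \eqref{e:pars} completes the proof.
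\end{proof}

\section{The Problem as an Operator Equation}\label{s:ref}

Assume (H1), and set
\[
\cX:=X^2\times\Ws,\qquad\cY:=Y\times\Hs .
\]
For $U=(v,\sw)\in\cX$ with $\sw=(w,\xi)$, let $b:=B(v+w,v+w)$ and define
\begin{align*}
\sM(\zeta,\mu)U&:=\Big(-\Delta v+\lambda(-\partial_1v+K_{u_\mu}v),\ \ \zeta\,\partial_\tau\sw+\sL_2(\mu)\sw\Big),\\
\sN(U)&:=\Big(\bar b,\ \ \big(\sP[b-\bar b,0],\,0\big)\Big).
\end{align*}
By Lemmas \ref{l:prod} and \ref{l:X}(a) and Theorem \ref{t:steady}, $\sM(\zeta,\mu)$ is a bounded operator from $\cX$ to $\cY$ that depends analytically on $(\zeta,\mu)$.

\begin{lemma}\label{l:N}
$\sN$ is a bounded quadratic map from $\cX$ to $\cY$.
\end{lemma}

\begin{proof}
If $\sw$ is a trigonometric polynomial, then $\frac d{d\tau}\|\nabla w\|_2^2=2\langle Aw,\partial_\tau w\rangle$. Hence $\sup_\tau\|\nabla w\|_2\le C\|\sw\|_{\Ws}$, and by density this holds on all of $\Ws$. Since $X^2$ and $Z$ are embedded in $E$, the field $a=v+w$ satisfies
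\[
\|a\|_{L^2(E)}+\|\nabla a\|_{L^\infty(L^2)}\le C\|U\|_{\cX},
\]
where the outer norms are taken over a period. Let $a'=v'+w'$ correspond to another element $U'\in\cX$. From $E\subset L^\infty(\Omega)$ we get
\[
\|B(a,a')\|_{L^2(L^2)}\le2\|a\|_{L^2(L^\infty)}\|\nabla a'\|_{L^\infty(L^2)}\le C\|U\|_{\cX}\|U'\|_{\cX}.
\]
This bounds the second component. For the first, note that $\hat a=\hat w$, and that $\hat w\cdot\nabla v'$ has zero average. Thus
\[
\overline{B(a,a')}=\Div\big(\,\overline{a\otimes a'}-\overline{\hat w\otimes w'}\,\big).
\]
By \eqref{e:div} and \eqref{e:prod}, its norm in $Y$ is at most
\[
C\|a\|_{L^2(E)}\|a'\|_{L^2(E)}+C\|\hat w\|_{L^2}\|w'\|_{L^2(Z)}\le C\|U\|_{\cX}\|U'\|_{\cX}.\qedhere
\]
\end{proof}

For $U\in\cX$, problem \eqref{e:pert}--\eqref{e:split} is equivalent to
\begin{equation}\label{e:op}
\sM(\zeta,\mu)U+(\lambda_0+\mu)\,\sN(U)=0\quad\text{in }\cY .
\end{equation}
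Indeed, the first component of \eqref{e:op} is the averaged momentum equation, with $\bar q$ provided by (S). The averaged equation of the body only defines $\bar\eta=-\varpi\on^{-2}\int_{\partial\Omega}\mathbb T(v,\bar q)\,n$. The second component of \eqref{e:op} consists of $\zeta\,\partial_\tau\xi=\hat w$ and of $Aw=\sP[f,c]$, where
\[
f=-\zeta\,\partial_\tau w-\lambda(-\partial_1w+K_{u_\mu}w+b-\bar b),\qquad c=-\zeta\,\partial_\tau\hat w-\on^2\xi .
\]
By Lemma \ref{l:A}, this is the oscillatory part of \eqref{e:pert}, with $\nabla(q-\bar q)=f+\Delta w\in L^2(L^2)$. Accordingly, we call $(U,\zeta,\mu)$ a solution of \eqref{e:pert} when it satisfies \eqref{e:op}.

We let $\Lambda$ and $T_\sigma$ act on $\cX$ and $\cY$ through the second component, with $T_\sigma$ leaving the first component unchanged. The shifts are isometries, and they commute with $\sM(\zeta,\mu)$ and $\sN$.

\section{The Bifurcation Theorem}\label{s:bif}

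We can now prove \cite[Theorem 11.1]{G}.

\begin{theorem}\label{t:main}
Let $\on,\varpi,\lambda_0>0$, and let $u_0$ be a steady flow satisfying \eqref{e:u0}. Assume {\rm(H1)}, {\rm(H2)} and {\rm(H3)}, and let $\Phi=\re[\Psi\ee^{-\ii\tau}]$. Then the following hold.
\begin{itemize}
\item[{\rm(a)}] {\rm Existence.} For $\varepsilon$ in a neighborhood of $0\in\R$ there is an analytic family
\[
\big(v(\varepsilon),\sw(\varepsilon),\zeta(\varepsilon),\mu(\varepsilon)\big)\in X^2\times\Ws\times\R_+\times\R
\]
of solutions of \eqref{e:pert}, with $\sw(\varepsilon)\ne0$ for $\varepsilon\ne0$, such that
\[
\|v(\varepsilon)\|_{X^2}+\|\sw(\varepsilon)-\varepsilon\Phi\|_{\Ws}+|\zeta(\varepsilon)-\zeta_0|+|\mu(\varepsilon)|=O(\varepsilon^2).
\]
\item[{\rm(b)}] {\rm Uniqueness.} In a neighborhood of $(0,0,\zeta_0,0)$ in $X^2\times\Ws\times\R_+\times\R$, every solution of \eqref{e:pert} with $(v,\sw)\ne0$ is a phase shift of a member of this family.
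\item[{\rm(c)}] {\rm Parity.} The functions $\zeta(\varepsilon)$ and $\mu(\varepsilon)$ are even. Unless $\mu\equiv0$, the bifurcation is either supercritical or subcritical.
\end{itemize}
\end{theorem}

\begin{proof}
We identify $\Phi$ with $(0,\Phi)\in\cX$. Let $\cX_0$ and $\cY_0$ be the kernels of $\Lambda$ in $\cX$ and $\cY$, and let $\sM_0:=\sM(\zeta_0,0)=\sL_1\oplus\sQ$. By \eqref{e:Lam} and Theorems \ref{t:steady} and \ref{t:per},
\begin{equation}\label{e:M0}
\sM_0\Phi=0,\qquad\text{and}\qquad\sM_0:\cX_0\to\cY_0\ \text{ is an isomorphism.}
\end{equation}

{\em Existence.} For $V\in\cX_0$, consider the analytic map
\[
F(\varepsilon,V,\zeta,\mu):=\sM(\zeta,\mu)(\Phi+V)+\varepsilon(\lambda_0+\mu)\,\sN(\Phi+V)\in\cY .
\]
If $\varepsilon\ne0$, then $U=\varepsilon(\Phi+V)$ solves \eqref{e:op} exactly when $F=0$. The map $F$ vanishes at $(0,0,\zeta_0,0)$, and its derivative there with respect to $(V,\zeta,\mu)$ is
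\[
(V,\alpha,\beta)\in\cX_0\times\R^2\ \longmapsto\ \sM_0V+\alpha\,\partial_\tau\Phi+\beta\,\sL_2'\Phi .
\]
Equate this to a given $G\in\cY$ and apply $\Lambda$. By \eqref{e:Lam} we obtain
\[
-\ii\alpha+\beta\,\nu'(0)=\Lambda G,
\]
which has exactly one real solution $(\alpha,\beta)$, by (H3). For these values $G-\alpha\,\partial_\tau\Phi-\beta\sL_2'\Phi$ lies in $\cY_0$, and \eqref{e:M0} determines $V$ uniquely. The derivative is thus an isomorphism. By the analytic implicit function theorem, the zeros of $F$ near $(0,0,\zeta_0,0)$ form an analytic curve $(\varepsilon,V(\varepsilon),\zeta(\varepsilon),\mu(\varepsilon))$. We set
\[
\big(v(\varepsilon),\sw(\varepsilon)\big):=\varepsilon\,(\Phi+V(\varepsilon)).
\]
Then $\Lambda\sw(\varepsilon)=\varepsilon$ and $V(\varepsilon)=O(\varepsilon)$. This proves (a), except for the order of $\zeta-\zeta_0$ and $\mu$, which follows from their evenness.

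{\em Parity.} Let $S:=-T_\pi$. Then $S\Phi=\Phi$ and $S\cX_0=\cX_0$. Since $\sN$ is quadratic, $\sN(SU)=-S\sN(U)$. Therefore
\[
F(-\varepsilon,SV,\zeta,\mu)=S\,F(\varepsilon,V,\zeta,\mu).
\]
By the local uniqueness of the zeros of $F$, the functions $\zeta$ and $\mu$ are even. An even analytic function that is not identically zero has a single sign for small $\varepsilon\ne0$. This proves (c).

{\em Uniqueness.} Let $U\ne0$ solve \eqref{e:op}, with $\|U\|_{\cX}+|\zeta-\zeta_0|+|\mu|<\rho$ and $\rho$ small. By \eqref{e:Lam}, after a phase shift $\varepsilon:=\Lambda U$ is real and nonnegative. Clearly $\varepsilon\le C\rho$, and $U=\varepsilon\Phi+U'$ with $U'\in\cX_0$. From \eqref{e:op} and \eqref{e:M0},
\[
\sM_0U'=\big(\sM_0-\sM(\zeta,\mu)\big)U-(\lambda_0+\mu)\,\sN(U),
\]
and so
\[
\|U'\|_{\cX}\le C\rho\,\|U\|_{\cX}\le C\rho\,(\varepsilon+\|U'\|_{\cX}).
\]
For small $\rho$ this gives $\|U'\|_{\cX}\le C\rho\,\varepsilon$. In particular $\varepsilon>0$, because $U\ne0$. Thus $(\varepsilon,U'/\varepsilon,\zeta,\mu)$ is a zero of $F$ within distance $C\rho$ of $(0,0,\zeta_0,0)$. If $\rho$ is small enough, it lies on the curve found above. This proves (b).
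\end{proof}

\begin{remark}
The constant $\on^2$ had only two roles in the proof. It appeared in a finite-rank term of $\sK$, and we divided by it to recover $\chi_\mu$ and $\bar\eta$. This explains why the case $\on=k\zeta_0$ is no different from any other. It also shows that Theorem \ref{t:main} holds, with the same proof, when $\on^2$ is replaced by any invertible real $3\times3$ matrix, in particular by the stiffness matrix of \cite{BGG}.
\end{remark}

\end{document}
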